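# Light cone traces of waves in all dimensions, with and without a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakesh and Yuan showed that in odd dimensions the maps from the initial data of a free wave to its trace on the light cone are isometric bijections of weighted $L^2$ spaces. They left even dimensions open. We settle that case, giving the exact range, a Plancherel identity, an explicit inversion formula and an asymptotically sharp stability constant. We then treat $\Box+q(x)$ in every dimension $n\ge2$, for short-range potentials with no smallness, sign or symmetry assumption. In suitable weighted spaces the trace maps are Fredholm of index zero, and we give a necessary and sufficient condition for their bijectivity.

## 1. Introduction

Let $n\ge2$, $r=|x|$, $m=(n-1)/2$, $\Box=\partial_t^2-\Delta$, and $\mathscr D=C_c^\infty(\mathbb R^n\setminus\{0\})$. Put
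$$N=r^{-m}\partial_r\,r^m,\qquad X_\beta=L^2(\mathbb R^n,r^{-2-2\beta}dx),$$
and write $\|\cdot\|_\beta$ for the norm of $X_\beta$.

For bounded $q=q(x)$ and $f,g\in\mathscr D$, let $u$ and $v$ solve $(\Box+q)w=0$ with Cauchy data $(f,0)$ and $(0,g)$ respectively. Define
$$\mathcal U_qf=u|_{t=r},\qquad \mathcal V_qg=v|_{t=r},\qquad \mathcal T_qf=2r^2N\mathcal V_q(r^{-2}f).$$
We omit the subscript when $q=0$. Splitting a wave into its even and odd parts in $t$ reduces its recovery from the double cone $|t|=r$ to the inversion of $\mathcal U_q$ and $\mathcal V_q$.

### Known results

The main theorem of Rakesh and Yuan [RY] says that **for odd $n$, $\sqrt2\,\mathcal U$ and $\sqrt2\,\mathcal T$ extend to unitary operators on $X_0$.** They also give inversion formulas. The earlier thesis [Y] reports weaker results for even $n$, and [RY] states that the even case is unresolved.

More is known about the conformally related problem of radiation at null infinity.

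- In even dimensions, Côte, Kenig and Schlag [CKS] computed the exterior energy of radial free waves and showed that it does not control the total energy. Côte and Laurent [CL] extended the formula to nonradial waves.
- Uniqueness nevertheless holds, by Duyckaerts, Kenig and Merle [DKM]. Li, Shen and Wei [LSW] showed that the two radiation fields are related by a Hilbert transform.
- With a potential, Alexakis and Shao [AS] proved uniqueness from infinity under size or monotonicity hypotheses.

For even $n$, the facts that $\mathcal U$ is injective on $X_0$ and not bounded below are counterparts of the results on free waves above, and I do not claim them as new. The *interior* characteristic problem is well posed for general wave operators [BW]. I know of no necessary and sufficient condition for the exterior problem with a potential.

### New results

For even $n$ put $h_\pm(x)=\frac12\big(h(x)\pm(-1)^{n/2-1}h(-x)\big)$ and
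$$Ah(x)=\frac2\pi\int_0^\infty\frac{s^{n/2-1}h(sx)}{1+s^2}\,ds,\qquad Bh(x)=\frac4\pi\int_0^\infty\frac{s^{n/2}h(sx)}{(1+s^2)^2}\,ds .$$

**Theorem 1.** *In every dimension $\mathcal T=\mathcal U$, and this operator extends boundedly to $X_0$. Let $n$ be even.*

**(a) Range.** *A function $\phi\in X_0$ lies in $\mathcal U(X_0)$ if and only if $\phi_-=(r\partial_r+\frac{n-2}2)\psi$ for some $\psi\in X_0$.*

**(b) Plancherel identity.** *If $\phi=\mathcal Uf$ and $\psi$ is as in (a), then*
$$\|f\|_0^2=2\|\phi\|_0^2-\|A\phi_+\|_0^2+\|B\psi\|_0^2 .$$

**(c) Inversion.** *Let $f\in\mathscr D$, $\phi=\mathcal Uf$, and*
$$\Phi(x)=\phi(x)-\frac1{\pi^2}\int_{\mathbb R}\frac{s^{n/2-2}\log|s|}{s-1}\,\phi(sx)\,ds .$$
*For $y\ne0$ and $\omega=y/|y|$,*
$$f(y)=\frac{|y|^{1-m}}{\sqrt\pi\,(2\pi)^m}\int_{x\cdot\omega>|y|/2}\frac{(-\omega\cdot\nabla)^{n/2}\big(|x|^{-1}\Phi(x)\big)}{\sqrt{x\cdot\omega-|y|/2}}\,dx. \tag{1}$$
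*Both integrals converge absolutely.*

**(d) Stability.** *Let $\Lambda(L)$ be the least constant such that $\|f\|_0^2\le\Lambda(L)\|\mathcal Uf\|_0^2$ for all $f\in X_0$ supported in an annulus $a\le r\le e^La$. Then*
$$\frac{4L^2}{\pi^4}\le\Lambda(L)\le\frac{4(L+\sqrt2\,\pi)^2}{\pi^4}+2 .$$

Since $\mathcal T=\mathcal U$, taking $f=r^2g$ and $\phi=2r^2N\mathcal Vg$ gives the corresponding statements for $\mathcal V$.

To state the second theorem, let $Y$ run through a real orthonormal basis of spherical harmonics. If $Y$ has degree $\ell$, put $\nu=\ell+\frac{n-2}2$. For $h=\sum h_Y(r)Y$ define the Mellin transform
$$\hat h_Y(z)=\int_0^\infty r^{\frac{n-2}2-z}h_Y(r)\,\frac{dr}r .$$
Plancherel's theorem gives $\|h\|_\beta^2=\frac1{2\pi}\sum_Y\int|\hat h_Y(\beta+i\tau)|^2d\tau$. For $0\le\beta<1$, let $E_\beta\subset X_\beta$ be the space with norm
$$\|h\|_{E_\beta}^2=\frac1{2\pi}\sum_Y\int_{\mathbb R}\Big(1+\frac{\nu^2}{1+\tau^2}\Big)^{\beta}|\hat h_Y(\beta+i\tau)|^2\,d\tau .$$
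Thus $E_0=X_0$ and $\mathscr D\subset E_\beta$.

Throughout, $\rho$ runs over $2^{\mathbb Z}$ and $\mathcal A_\rho=\{\rho\le r<2\rho\}$. Call $q\in L^\infty(\mathbb R^n;\mathbb C)$ *admissible* if
$$\sum_\rho\varepsilon_\rho(q)<\infty,\qquad \varepsilon_\rho(q)=\rho^2\|q\|_{L^\infty(\mathcal A_\rho)} .$$
For example, $|q|\le C(1+r)^{-2-\epsilon}$ suffices.

**Theorem 2.** *Let $n\ge2$ and $0\le\beta<1$.*

**(a)** *$\mathcal U$ extends boundedly to a map $X_\beta\to E_\beta$. It is an isomorphism if and only if $\beta\notin\frac n2+\mathbb Z$.*

**(b)** *Let $\beta\notin\frac n2+\mathbb Z$ and let $q$ be admissible. Then $\mathcal U_q$ extends to a Fredholm operator $X_\beta\to E_\beta$ of index zero. It is an isomorphism if and only if*

> **(Z)** *no nonzero solution of $\Delta\psi=q\psi$ on $\mathbb R^n$ satisfies $\int|\psi|^2r^{-2\beta-4k-4}dx<\infty$ for an integer $k\ge0$.*

**(c)** *If $x\cdot\nabla q$ is also admissible, then (b) holds for $\mathcal T_q$, with the same condition (Z).*

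For odd $n$ and $\beta=0$ these are exactly the spaces of [RY], so the theorem determines for which potentials their bijectivity result survives. For even $n$ it applies to every $0<\beta<1$.

Condition (Z) excludes static solutions that vanish at the vertex to high order compared with their growth at infinity. Section 6 shows that it holds generically, that it can fail, and that it depends on the position of the vertex.

The Mellin method is standard for conical problems [K]. The main new step, in Section 5, is that the time moments of a wave outside the cone satisfy a triangular elliptic system driven by the trace.

## 2. The free operator

The Mellin transform turns $r\partial_r+\frac{n-2}2$, $r^2\Delta$ and $h\mapsto h(s\,\cdot)$, $s>0$, into multiplication by $z$, $z^2-\nu^2$ and $s^{z-(n-2)/2}$ respectively.

**Lemma 3.** *For $f\in\mathscr D$ and $\operatorname{Re}z>-\frac12$, we have $\widehat{(\mathcal Uf)}_Y(z)=\mu_\nu(z)\hat f_Y(z)$, where*
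$$\mu_\nu(z)=\frac{\sqrt\pi\;\Gamma(z+\frac12)}{\Gamma(\frac{1+z+\nu}2)\,\Gamma(\frac{1+z-\nu}2)} .$$
*Each harmonic component of $\mathcal Uf$ lies in $X_\beta$ for every $\beta>-\frac12$.*

*Proof.* By separation of variables we may assume $f=f_Y(r)Y$. Fix $J$ so large that data in $C^J_{\rm loc}(\mathbb R^n)$ give $C^2$ solutions depending continuously on the data. For large $\operatorname{Re}z$, the function $h_z=r^{z-(n-2)/2}Y$ belongs to $C^J_{\rm loc}$.

Since $\Delta h_z=(z^2-\nu^2)h_{z-2}$, the series
$$\sum_{j\ge0}\frac{t^{2j}}{(2j)!}\Delta^jh_z=h_z\cdot{}_2F_1\Big(\frac{\nu-z}2,\frac{-\nu-z}2;\frac12;\frac{t^2}{r^2}\Big)$$
solves the wave equation in $|t|<r$ with data $(h_z,0)$. By finite propagation speed it agrees there with the global solution. Let $t\uparrow r$ and use Gauss's formula
$${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)},\qquad \operatorname{Re}(c-a-b)>0.$$
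This gives $\mathcal Uh_z=\mu_\nu(z)h_z$.

The function $\hat f_Y$ is entire and decays rapidly in vertical strips. Thus $f=\frac1{2\pi i}\int\hat f_Y(z)h_z\,dz$, with convergence in $C^J_{\rm loc}$ on a vertical line far to the right. Consequently
$$\mathcal Uf=\frac1{2\pi i}\int\mu_\nu(z)\hat f_Y(z)h_z\,dz.$$
In $\operatorname{Re}z>-\frac12$ the function $\mu_\nu$ is holomorphic, and polynomially bounded on closed vertical strips. We may therefore move the contour to any line $\operatorname{Re}z=\beta>-\frac12$. ∎

The reflection formula for $\Gamma$ gives
$$\mu_\nu(z)\mu_\nu(-z)=\frac{\cos\pi z+\cos\pi\nu}{2\cos\pi z} \tag{2}$$
and
$$\mu_\nu(z)=\frac{\Gamma(z+\frac12)}{\sqrt\pi}\,\cos\frac{\pi(z-\nu)}2\;\frac{\Gamma(\frac{1+\nu-z}2)}{\Gamma(\frac{1+\nu+z}2)} .\tag{3}$$
At $z=i\tau$, the left side of (2) is $|\mu_\nu(i\tau)|^2$. For odd $n$ it equals $\frac12$, which recovers the isometry of [RY].

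*Proof of Theorem 2(a).* Let $z=\beta+i\tau$ and $\zeta=(1+\nu+i\tau)/2$. The last quotient in (3) has modulus $|\Gamma(\zeta-\beta/2)/\Gamma(\zeta+\beta/2)|$. Since $\beta<1$, Stirling's formula shows that this is comparable to $|\zeta|^{-\beta}$, uniformly for $\operatorname{Re}\zeta\ge\frac12$. Also $|\Gamma(z+\frac12)|^2\asymp(1+\tau^2)^\beta/\cosh\pi\tau$. Hence, uniformly in $\nu$ and $\tau$,
$$\Big(1+\frac{\nu^2}{1+\tau^2}\Big)^{\beta}|\mu_\nu(\beta+i\tau)|^2\asymp1+\frac{\cos\pi(\nu-\beta)}{\cosh\pi\tau}. \tag{4}$$
The right side is bounded. It is bounded away from zero when $\beta\notin\frac n2+\mathbb Z$. Otherwise it vanishes at $\tau=0$ for some $\nu$, and $\mathcal U$ is not bounded below. ∎

### The relation between $\mathcal T_q$ and $\mathcal U_q$

For bounded $q$ and data in $\mathscr D$, solutions belong to $C_tH^2\cap C^1_tH^1\cap C^2_tL^2$. They have compact spatial support on bounded time intervals, and they vanish near $(t,x)=(0,0)$.

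We use Morawetz's conformal operator, which satisfies a commutation identity that is checked directly:
$$K=(t^2+r^2)\partial_t+2t\,x\cdot\nabla+(n-1)t,\qquad \Box K=(K+4t)\Box .$$
Suppose $q_1=x\cdot\nabla q+2q$ is bounded. Let $v$ have data $(0,r^{-2}f)$ and put $\tilde u=Kv$. Then
$$(\Box+q)\tilde u=-2tq_1v,\qquad(\tilde u,\tilde u_t)|_{t=0}=(f,0),\qquad\tilde u|_{t=r}=\mathcal T_qf. \tag{5}$$
The last identity holds because $K=2r^2(\partial_t+\partial_r+m/r)$ on $t=r$. Taking $q=0$ proves $\mathcal T=\mathcal U$.

## 3. Proof of Theorem 1

Let $n$ be even. Then $\nu$ is an integer, and $h_+$ and $h_-$ collect the components with $\nu$ even and odd respectively.

**Parts (a) and (b).** By (2),
$$|\mu_\nu(i\tau)|^{-2}=\begin{cases}2-\cosh^{-2}(\pi\tau/2),&\nu\text{ even},\\ 2+\sinh^{-2}(\pi\tau/2),&\nu\text{ odd}.\end{cases} \tag{6}$$
So $\phi\in X_0$ is in the range exactly when $\sum_{\nu\text{ odd}}\int|\hat\phi_Y(i\tau)|^2\tau^{-2}d\tau<\infty$. This is (a), with $\hat\psi=\hat\phi_-/(i\tau)$.

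By Euler's beta integral, $A$ and $B$ have Mellin multipliers $1/\cos(\pi z/2)$ and $z/\sin(\pi z/2)$. Part (b) follows from (6) and Plancherel's theorem.

**Part (c).** Fix $0<\beta<\frac12$. On $\operatorname{Re}z=\beta$ we have the absolutely convergent classical integrals
$$\int_0^\infty\frac{s^{z-1}\log s}{s-1}\,ds=\frac{\pi^2}{\sin^2\pi z},\qquad\int_0^\infty\frac{s^{z-1}\log s}{s+1}\,ds=-\frac{\pi^2\cos\pi z}{\sin^2\pi z}.$$
Split the integral defining $\Phi$ at $s=0$. We find that $\phi\mapsto\Phi$ has the bounded multiplier
$$1-\frac{1-(-1)^\nu\cos\pi z}{\sin^2\pi z}=\frac{\cos\pi z}{\cos\pi z+(-1)^\nu}=\frac1{2\mu_\nu(z)\mu_\nu(-z)} .$$
Thus $2\mu_\nu(-z)\hat\Phi_Y(z)=\hat f_Y(z)$.

Let $h\in\mathscr D$ have a single harmonic component. Then $\mathcal Uh\in X_{-\beta}$ by Lemma 3. Parseval's formula for $X_\beta\times X_{-\beta}$, which pairs $z$ with $-z$, gives
$$\int fh\,r^{-2}dx=2\int\Phi\;\mathcal Uh\;r^{-2}dx. \tag{7}$$

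By (4), all the functions $(r\partial_r)^i\Delta_{S^{n-1}}^j\phi$ lie in $X_\beta$, and the same holds for $\Phi$. Sobolev embedding on dyadic annuli yields
$$|\partial^\alpha\phi|+|\partial^\alpha\Phi|\le C_\alpha r^{\beta+1-n/2-|\alpha|}. \tag{8}$$
So the integral defining $\Phi$ converges absolutely. The integrand in (1) is at most $C|x|^{\beta-n}(x\cdot\omega-|y|/2)^{-1/2}$. Integrating first over the hyperplanes $x\cdot\omega=s$ gives $C\int_{|y|/2}^\infty s^{\beta-1}(s-|y|/2)^{-1/2}ds<\infty$.

Let $\chi_+^a(s)=s_+^a/\Gamma(a+1)$, continued analytically in $a$, so that $(\chi_+^a)'=\chi_+^{a-1}$. For $t>0$, the forward fundamental solution of $\Box$ is $\frac12\pi^{-m}\chi_+^{-m}(t^2-r^2)$ [H, §6.2]. Therefore
$$\mathcal Uh(x)=\pi^{-m}|x|\int\chi_+^{-m-1}(2x\cdot y-|y|^2)\,h(y)\,dy .$$
The distribution $\chi_+^{-m-1}$ is homogeneous of degree $-m-1$, and it is the derivative of order $n/2$ of $\pi^{-1/2}s_+^{-1/2}$.

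Write $\mathcal I(y)$ for the integral in (1). If $\Phi$ were in $\mathscr D$, interchanging the integrations and integrating by parts would give
$$\int\Phi\;\mathcal Uh\;r^{-2}dx=\pi^{-m-1/2}\int(2|y|)^{-m-1}\,\mathcal I(y)\,h(y)\,dy. \tag{9}$$
The interchange follows from Fubini's theorem for $\chi_+^a$ with $\operatorname{Re}a>0$, and analytic continuation in $a$.

For our $\Phi$, apply this to $(\vartheta(x/R)-\vartheta(Rx))\Phi$, where $\vartheta\in C_c^\infty$ equals 1 near 0. These functions satisfy (8) uniformly in $R\ge1$, so dominated convergence gives (9) for $\Phi$. Comparing (7) and (9) for all $h$ proves (1).

**Part (d).** In the variable $s=\log r$, each component $r^{(n-2)/2}f_Y$ is supported in an interval of length $L$. By scaling, take this to be $[-L/2,L/2]$.

For odd $\nu$, (2) gives $2|\mu_\nu(i\tau)|^2=1-\operatorname{sech}\pi\tau\le\pi^2\tau^2/2$. Take $f$ with a single such component, with profile $\cos(\pi s/L)$. Then $\|\mathcal Uf\|_0^2\le\frac{\pi^4}{4L^2}\|f\|_0^2$, which is the lower bound.

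For the upper bound, put $c=\sqrt2/\pi$. For every $\nu$,
$$2|\mu_\nu(i\tau)|^2\ge1-\operatorname{sech}\pi\tau\ge1-\frac{c^2}{c^2+\tau^2}.$$
The last fraction is the multiplier of convolution with $\frac c2e^{-c|s|}$. Choose $\kappa\in(0,\pi/L)$ with $\kappa\tan(\kappa L/2)=c$. Direct integration shows that this convolution operator, restricted to $[-L/2,L/2]$, has the positive eigenfunction $\cos\kappa s$ with eigenvalue $c^2/(c^2+\kappa^2)$. By Schur's test this eigenvalue is its norm. Hence $\Lambda(L)\le2+2c^2/\kappa^2$.

Finally, $\kappa L/2=\pi/2-\arctan(\kappa/c)\ge\pi/2-\kappa/c$. So $\kappa\ge\pi/(L+\sqrt2\,\pi)$, which gives the upper bound. ∎

## 4. The potential is a compact perturbation

From now on $0\le\beta<1$, $\beta\notin\frac n2+\mathbb Z$, and $q$ is admissible. In statements about $\tilde u$ or $\mathcal T_q$, we assume that $q_1$ is admissible too. Put
$$\Omega_\rho=\{(t,x):0<t<r,\ x\in\mathcal A_\rho\},\qquad S(t)=\frac{\sin t\sqrt{-\Delta}}{\sqrt{-\Delta}},\qquad IF(t)=\int_0^tS(t-s)F(s)\,ds .$$

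**Lemma 4.** *Let $f\in\mathscr D$. Let $u$ and $v$ have data $(f,0)$ and $(0,r^{-2}f)$, and let $\tilde u=Kv$. Then*
$$\|u\|_{L^2(\Omega_\rho)}+\rho\|v\|_{L^2(\Omega_\rho)}+\|\tilde u\|_{L^2(\Omega_\rho)}\le C\rho^{3/2+\beta}\|f\|_\beta .$$

*Proof.* Hardy's inequality states that $\|(-\Delta)^{-a/2}g\|_{L^2}\le C\|r^ag\|_{L^2}$ for $0\le a<n/2$. It applies with $a=1-\beta$, because $\beta>0$ when $n=2$. Since $|\sin t\lambda|/\lambda\le t^\beta\lambda^{\beta-1}$,
$$\|S(t)g\|_{L^2}\le Ct^\beta\|r^{1-\beta}g\|_{L^2}. \tag{10}$$

For $\sigma\in\{\beta,1+\beta\}$ define
$$[w]_\sigma(t)=\sup_{R>t}R^{-\sigma}\|w(t)\|_{L^2(t<r<R)}.$$
Let $u_0,v_0$ be the free waves with the same data as $u,v$. Finite propagation speed gives $\|u_0(t)\|_{L^2(r<R)}\le\|f\|_{L^2(r<2R)}$ for $R>t$. Together with (10), this gives $[u_0]_{1+\beta}+[v_0]_\beta\le C\|f\|_\beta$.

On $\{t<r<R\}$, the function $I(qw)(t)$ depends only on $qw(s)$ in $\{s<r<2R\}$. By (10),
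$$\|I(qw)(t)\|_{L^2(t<r<R)}\le CR^\beta\int_0^t\sum_{s/2<\rho<2R}\varepsilon_\rho(q)\,\rho^{\sigma-\beta-1}\,[w]_\sigma(s)\,ds .$$
Since $\sigma\ge\beta$, it follows that
$$[I(qw)]_\sigma(t)\le C\int_0^t\eta_q(s)[w]_\sigma(s)\,ds,\qquad\eta_q(s)=\sum_{\rho>s/2}\frac{\varepsilon_\rho(q)}\rho .$$
Here $\int_0^\infty\eta_q=2\sum_\rho\varepsilon_\rho(q)<\infty$.

The quantities $[u]_{1+\beta}$, $[v]_\beta$ and $[\tilde u]_{1+\beta}$ are locally bounded in $t$, because the solutions vanish near the vertex. Gronwall's inequality, applied to $u=u_0-I(qu)$ and $v=v_0-I(qv)$, gives $[u]_{1+\beta}+[v]_\beta\le C\|f\|_\beta$ for all $t$.

By (5), $\tilde u=u_0-I(q\tilde u)-2I(q_1tv)$. Also $[tv]_{1+\beta}\le[v]_\beta$. So Gronwall's inequality bounds $[\tilde u]_{1+\beta}$ in the same way. To finish, take $R=2\rho$ and integrate over $0<t<2\rho$. ∎

**Lemma 5.** *The map $DF=(IF)|_{t=r}$ is compact from $L^2(\Omega_\rho)$ to $E_\beta$, with norm $C\rho^{1/2-\beta}$.*

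*Proof.* By scaling, take $\rho=1$. Let $\|F\|_{L^2}\le1$, $w=IF$ (extended by zero to $t<0$), and $\phi=w|_{t=r}$. In proving the estimates we may assume that $F$ is smooth and supported in the interior of $\Omega_1$.

The energy of $w$ is bounded uniformly in $t$. The energy identity in $\{r<t<T\}$ gives
$$\int_{r<T}|\nabla\phi|^2dx=\int_{r<T}|\nabla_{t,x}w(T)|^2dx\le C .$$
By finite propagation speed, $\phi=0$ for $r<\frac12$, and $w=0$ for $t<r-2$. Thus $\phi(x)=\int_{r-2}^rw_t(t,x)\,dt$, and
$$\int_{r<R}|\phi|^2dx\le2\int_0^R\|w_t(t)\|_{L^2}^2\,dt\le CR .$$
Consequently
$$\|\phi\|_\beta+\|r\nabla\phi\|_\beta\le C,\qquad\|1_{r>R}\,\phi\|_\beta^2\le C/R\quad(R\ge1).$$
By Rellich's theorem, these functions $\phi$ form a precompact subset of $X_\beta$. The weight defining $E_\beta$ is at most $(1+\nu^2)^\beta$, so Hölder's inequality gives
$$\|h\|_{E_\beta}\le C\|h\|_\beta^{1-\beta}\big(\|h\|_\beta+\|r\nabla h\|_\beta\big)^\beta .$$
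Since $\beta<1$, the set is also precompact in $E_\beta$. ∎

A source supported in $\{t\ge r\}$ produces an $H^1_{\rm loc}$ wave that vanishes in $\{t<r\}$, so its trace on the cone is zero. For $f\in\mathscr D$, Duhamel's formula and (5) therefore give the locally finite sums
$$\mathcal U_qf=\mathcal Uf-\sum_\rho D(1_{\Omega_\rho}qu),\qquad \mathcal T_qf=\mathcal Uf-\sum_\rho D\big(1_{\Omega_\rho}(q\tilde u+2tq_1v)\big).$$
By Lemmas 4 and 5, each summand extends to a compact operator $X_\beta\to E_\beta$. Its norm is at most $C\varepsilon_\rho(q)$ in the first sum and $C(\varepsilon_\rho(q)+\varepsilon_\rho(q_1))$ in the second. Both series thus converge in operator norm.

So $\mathcal U_q$ and $\mathcal T_q$ are compact perturbations of the isomorphism $\mathcal U$, and are **Fredholm of index zero**.

## 5. Moments and the criterion (Z)

Because the index is zero, it remains to prove two implications: (Z) implies injectivity, and surjectivity implies (Z). In this section, equations in $x$ are understood in distributions on $\mathbb R^n\setminus\{0\}$.

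### The elliptic operators

For $k\ge0$ put $\gamma_k=\beta+2k+1$. Give $W_k=\{\psi\in X_{\gamma_k}:\Delta\psi\in X_{\gamma_k-2}\}$ the graph norm, and let
$$P_k=\Delta-q:\ W_k\to X_{\gamma_k-2}.$$
Condition (Z) says precisely that every $P_k$ is injective. Indeed, if $\psi\in X_{\gamma_k}$, then $r^{-2}\psi$ is integrable near 0. A cutoff argument then shows that a solution on $\mathbb R^n\setminus\{0\}$ is a solution on $\mathbb R^n$.

**Lemma 6.** *Each $P_k$ is Fredholm of index zero. If $\|M\|_{L^2(\mathcal A_\rho)}\le C\rho^{1+\gamma_k}$ for all $\rho$ and $(\Delta-q)M\in X_{\gamma_k-2}$, then $M\in W_k$.*

*Proof.* Let $\delta=\operatorname{dist}(\beta,\frac n2+\mathbb Z)>0$. On $z=\gamma_k+i\tau$,
$$|z^2-\nu^2|=|z-\nu|\,|z+\nu|\ge\delta\gamma_k, \tag{11}$$
and $|z^2-\nu^2|\asymp1+\tau^2+\nu^2$ with constants depending on $k$. Hence $\Delta:W_k\to X_{\gamma_k-2}$ is an isomorphism. Moreover, $\psi\mapsto r^{(n-2)/2-\gamma_k}\psi$ identifies $W_k$ with $H^2(\mathbb R\times S^{n-1})$ in the variable $\log r$.

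The function $r^2q$ is bounded and tends to zero at both ends of this cylinder. By Rellich's theorem, $q:W_k\to X_{\gamma_k-2}$ is compact. This proves the first claim.

For the second, $\|qM\|_{\gamma_k-2}\le C\sum_\rho\varepsilon_\rho(q)<\infty$. So there is $M'\in W_k$ with $\Delta M'=\Delta M$. The harmonic function $M-M'$ obeys the same dyadic bound as $M$. Its coefficients are combinations of $r^{\pm\nu-(n-2)/2}$, or of $1$ and $\log r$ when $\nu=0$. Since $\gamma_k>0$ and $\gamma_k\ne\nu$, the bounds as $\rho\to0$ and $\rho\to\infty$ force all these coefficients to vanish. ∎

### The moment system

We treat both operators together, using the following notation.

| operator | $w$ | $h$ | $e$ |
|---|---|---|---|
| $\mathcal U_q$ | $u$ | $N\mathcal U_qf$ | $0$ |
| $\mathcal T_q$ | $v$ | $\frac12r^{-2}\mathcal T_qf$ | $1$ |

For $f\in\mathscr D$, we have $h=N(w|_{t=r})$ in both cases. For a polynomial $p(t)$, differentiation gives
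$$\Delta\int_0^rpw\,dt=\int_0^rp\,\Delta w\,dt+\Big(2pw_r+(pw)_t+\frac{n-1}rpw\Big)\Big|_{t=r}.$$
This holds for smooth $w$, and by approximation for $w\in H^2_{\rm loc}$. Substitute $\Delta w=w_{tt}+qw$ and integrate by parts twice in $t$:
$$(\Delta-q)\int_0^rpw\,dt=\int_0^rp''w\,dt+2p(r)h+(p'w-pw_t)|_{t=0}. \tag{12}$$

For general $f\in X_\beta$, Lemma 4 defines $w$ on $\{0<t<r\}$ by continuity. Identity (12) persists, with its last term given by the Cauchy data.

Now set
$$p_k(t)=\frac{t^{2k+e}}{(2k+e)!},\qquad M_k(x)=\int_0^rp_k(t)\,w(t,x)\,dt,\qquad M_{-1}=0 .$$
For $p=p_k$ the last term of (12) vanishes by parity. Thus
$$(\Delta-q)M_k=M_{k-1}+2p_k(r)h\qquad(k\ge0). \tag{13}$$
Lemma 4 and Cauchy–Schwarz give $\|M_k\|_{L^2(\mathcal A_\rho)}\le C_k\rho^{1+\gamma_k}\|f\|_\beta$. Since $\gamma_{k-1}=\gamma_k-2$, induction using Lemma 6 shows that
$$h\in\mathscr D\quad\Longrightarrow\quad M_k\in W_k\ \text{ for all }k. \tag{14}$$

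### (Z) implies injectivity

If $f$ is in the kernel, then $h=0$. By (13), (14) and (Z), we obtain successively $M_0=0$, $M_1=0$, and so on. The even polynomials are dense in $L^2(0,r)$, and so are the odd ones. Hence $w=0$ almost everywhere in $\{0<t<r\}$.

Now apply (12) with $p=t$ if $e=0$, or with $p=1$ if $e=1$. It gives $f=0$.

### Surjectivity implies (Z)

Suppose the operator is surjective but (Z) fails. Let $k$ be the least index for which $P_k$ is not injective. By Lemma 6, $P_k$ has proper closed range, while $P_0,\dots,P_{k-1}$ are isomorphisms.

*Step 1: a solution polynomial in $t$.* Under the bilinear pairing $\langle a,b\rangle=\int ab\,dx$, the dual of $X_\gamma$ is $X_{-\gamma-2}$. Choose $0\ne\xi_k\in X_{-\gamma_k}$ annihilating the range of $P_k$, and put $\xi_{k+1}=0$. For $j=k-1,\dots,0$, the invertibility of $P_j$ gives $\xi_j\in X_{-\gamma_j}$ with
$$\langle\xi_j,P_jM\rangle=\langle\xi_{j+1},M\rangle\qquad\text{for all }M\in W_j. \tag{15}$$
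The right side is a bounded functional of $M$ because $\xi_{j+1}\in X_{-\gamma_j-2}$. Identity (15) also holds for $j=k$.

Testing with $M\in\mathscr D$ gives $(\Delta-q)\xi_j=\xi_{j+1}$. Therefore
$$\Xi(t,x)=\sum_{j=0}^kp_j(t)\,\xi_j(x)$$
is a nonzero solution of $(\Box+q)\Xi=0$ for $x\neq0$. Expand it about the cone as a finite sum
$$\Xi=\sum_ib_i(x)(t-r)^i .$$
Each $b_i$ is a linear combination of the functions $r^{2j+e-i}\xi_j$, so $b_i\in X_{e-i-\beta-1}$.

*Step 2: $Nb_0=0$.* By surjectivity, any $\phi\in\mathscr D$ is the image of some $f\in X_\beta$. The corresponding $h$ is $N\phi$ or $\frac12r^{-2}\phi$, and lies in $\mathscr D$. By (13), (14) and (15),
$$2\langle b_0,h\rangle=\sum_{j=0}^k\langle\xi_j,P_jM_j-M_{j-1}\rangle=\sum_{j=0}^k\big(\langle\xi_{j+1},M_j\rangle-\langle\xi_j,M_{j-1}\rangle\big)=0 .$$
If $e=1$, this gives $b_0=0$. If $e=0$, it gives $Nb_0=0$, because the transpose of $N$ is $-N$.

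*Step 3: all $b_i$ vanish.* Direct calculation gives
$$(\Box+q)\big(b\,(t-r)^i\big)=2i(t-r)^{i-1}Nb-(t-r)^i(\Delta-q)b .$$
The equation for $\Xi$ therefore yields the transport equations
$$2(i+1)Nb_{i+1}=(\Delta-q)b_i .$$
A solution of $Nb=0$ has the form $r^{-m}c(x/r)$. No nonzero function of this form lies in any $X_\gamma$, since $\int_0^\infty r^{-2-2\gamma}dr=\infty$. Thus $b_0=0$, and inductively every $b_i=0$.

This contradicts $\Xi\ne0$ and completes the proof of Theorem 2. ∎

## 6. When does (Z) hold?

**Corollary 7.** *Let $q$ and $\beta$ be as in Theorem 2(b), and let $\delta=\operatorname{dist}(\beta,\frac n2+\mathbb Z)$.*

1. *In (Z), only the finitely many $k$ with $\delta(\beta+2k+1)\le\|r^2q\|_{L^\infty}$ need to be checked. In particular, (Z) holds if $\|r^2q\|_{L^\infty}<\delta(1+\beta)$.*
2. *$\mathcal U_{\lambda q}:X_\beta\to E_\beta$ is an isomorphism for all $\lambda$ outside a discrete subset of $\mathbb C$.*

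*Proof.* By (11), the compact operator $q\Delta^{-1}$ on $X_{\gamma_k-2}$ has norm at most $\|r^2q\|_{L^\infty}/(\delta\gamma_k)$. This gives the first claim. For $\lambda$ in a bounded set, only finitely many $k$ matter. For each of these, the Riesz–Schauder theorem leaves only finitely many exceptional $\lambda$ in that set. ∎

**Failure in every dimension.** Choose $Y$ with $\nu>\beta+1$. Let $a(r)>0$ be smooth for $r>0$, equal to $r^\ell$ near 0 and to $r^{2-n-\ell}$ near infinity. Then $\psi=aY$ lies in $X_{\beta+1}$ and solves $\Delta\psi=q\psi$ with
$$q=\frac{a''+(n-1)a'/r}{a}-\frac{\ell(\ell+n-2)}{r^2}\in\mathscr D .$$
Rapidly decaying static solutions also serve as counterexamples in [AS]. By Theorem 2, for this smooth, real, compactly supported potential, both $\mathcal U_q$ and $\mathcal T_q$ fail to be injective and fail to be surjective.

**Dependence on the vertex.** Take $n=3$, $\beta=0$, $d=|x-x_0|$, and $q=-16\cdot1_{\{d<1\}}$.

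First let $x_0=0$. In $r<1$, a nonzero harmonic component of a solution is a multiple of $r^{-1/2}J_{\ell+1/2}(4r)Y$. If it lies in $X_\gamma$, its behaviour at 0 forces $\gamma<\nu$. In $r>1$ it must then be a multiple of $r^{-\ell-1}Y$. Matching at $r=1$ requires $J_{\ell-1/2}(4)=0$. This never happens: $\cos4\ne0$, $\sin4\ne0$, and the first positive zero of $J_\alpha$ exceeds $4.49$ for $\alpha\ge3/2$. So $\mathcal U_q$ is an isomorphism of $X_0$.

Now let $|x_0|=\pi/4$. The solution equal to $\sin(4d)/d$ for $d<1$ continues as $c_1+c_2/d$ for $d>1$. It is bounded, and it is $O(r)$ at the origin. Hence $\int|\psi|^2r^{-4}dx<\infty$, and $\mathcal U_q$ is neither injective nor surjective.

The two operators $-\Delta+q$ are translates of each other. Invertibility of the light cone trace is therefore not determined by the spectral properties of $-\Delta+q$.
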